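\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Na}{\mathbf{N}}
\newcommand{\Chi}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Adaptive efficient estimation in heteroscedastic regression with two moments:\\ the Pinsker constant and the Nash constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
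\maketitle

\begin{abstract}
A periodic regression function of unknown Sobolev smoothness is observed with independent centered errors. The errors are only assumed to have variances, which may be unbounded and may depend on the regression function. Let $\omega(h)$ bound the part of the average variance carried by an interval of length $h$. We prove that the Pinsker constant can be attained adaptively if and only if $\omega(h)\ln(1/h)\to0$ as $h\to0$, and the minimax rate if and only if this quantity stays bounded. When nothing but the average variance is controlled, adaptation in quadratic risk costs a logarithmic factor. We find the exact constant in this case too: it is given by the best constant in Nash's inequality.%
\footnote{{\sl AMS Subject Classification}: primary 62G08; secondary 62G20, 62G35.}%
\footnote{{\sl Key words}: adaptive estimation, heavy tails, heteroscedastic regression, Nash's inequality, oracle inequality, Pinsker's constant.}
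\end{abstract}

\section{Introduction}

We study the recovery of an unknown function $S$ from the observations
\begin{equation}\label{model}
y_l=S(x_l)+\ve_l,\qquad \ve_l=\sigma_l\xi_l,\qquad x_l=l/n,\quad 1\le l\le n .
\end{equation}
The variables $\xi_l$ are independent and centered, with variance one. The scale coefficients $\sigma_l\ge0$ are unknown and may depend on $n$ and on $S$.

On a Sobolev class the minimax quadratic risk is known up to a factor $1+o(1)$ (Pinsker, 1980; Nussbaum, 1985). The same constant can be reached without knowing the smoothness (Efromovich, Pinsker, 1984; Golubev, Nussbaum, 1992), also when the variance depends on the design point (Efromovich, Pinsker, 1996). The work closest to ours is Galtchouk, Pergamenshchikov, 2010a, cited below as GP. There the variance may depend on $S$, and efficiency is proved for a risk maximized over noise laws with slowly growing fourth moments. The upper bound in GP rests on an oracle inequality (Galtchouk, Pergamenshchikov, 2010b) that requires fourth moments and uniformly bounded variances. We know of no sharp adaptive result for \eqref{model} without assumptions of this kind.

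Weaker assumptions have been treated at the level of rates. Baraud, Maillard, 2025, and Baraud, 2026, bound the absolute risk under shape constraints in terms of an averaged moment. Li, Neykov, 2026, find minimax rates on a given class under a bounded conditional variance. Antoniadis, Pensky, Sapatinas, 2014, study adaptive quadratic rates for a design density with zeros.

Our aim is to find what adaptive efficiency really requires. The variance of Pinsker's linear estimator involves the noise only through the average $n^{-1}\sum_l\sigma_l^2$. One may therefore hope that a bound on this average suffices for an adaptive estimator as well. We show that moments beyond the second are indeed unnecessary, but that the location of the variance matters. If $\omega(h)$ bounds the contribution of an interval of length $h$ to the average variance, then adaptive efficiency is possible exactly under the Dini--Lipschitz condition $\omega(h)\ln(1/h)\to0$. With no condition on the location, the optimal adaptive risk on a ball of smoothness $k$ has order $(\ln n/n)^{2k/(2k+1)}$, and we compute its exact constant.

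The procedures estimate blocks of Fourier coefficients from one part of the sample. A robust test on the other part decides which blocks to keep. Several ingredients are borrowed. Block shrinkage is due to Efromovich and Pinsker, and the difference estimator of the variance to Rice, 1984. Selection by robust tests goes back to Le Cam and Birg\'e (see Birg\'e, 2006, and Lugosi, Mendelson, 2020). Our test is a variant of those of Catoni, 2012, and Wang, Ramdas, 2023, built on an inequality of Delyon, 2009. The lower bounds use the two-point argument of Lepski, 1990, and Brown, Low, 1996, which gives exact adaptive constants in pointwise estimation (Tsybakov, 1998). One of them also uses rare large errors, as in Devroye, Lerasle, Lugosi, Oliveira, 2016.

Section~\ref{sec:Ad} describes the procedures and Section~\ref{sec:Co} the conditions. The results are stated in Section~\ref{sec:Ma}. Upper bounds are derived in Section~\ref{sec:Up} and lower bounds in Section~\ref{sec:Lo}. Section~\ref{sec:Cn} says what remains open. The oracle inequality and the auxiliary lemmas for the upper bounds are proved in Section~\ref{sec:Pr}.

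\section{Adaptive procedures}\label{sec:Ad}

Functions on $[0,1]$ are extended with period one. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2[0,1]$, and $\|\cdot\|_1$ for the $L_1$ norm. A \emph{block} is a finite symmetric set $B\subset\mathbb Z$. Let $E_B$ be the space of real trigonometric polynomials with frequencies in $B$, let $f_B$ be the projection of $f$ on $E_B$, and put $D_B(x)=\sum_{j\in B}\cos(2\pi jx)$. The block $\{j:|j|\le R\}$ is denoted by $[R]$.

A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(h)/h$ is nonincreasing. Thus
\begin{equation}\label{mod}
\omega(h)\min(1,x/h)\le\omega(x),\qquad 0<h,x\le1 .
\end{equation}
The procedures depend on a modulus $\omega$ and on a number $\delta=\delta_n$ with $1/\ln n\le\delta\le1/2$. We set
$$
b(h)=\omega(h)\ln(1/h),\qquad \ow(h)=\omega(h)+h\ln n .
$$
Let $\cM_n$ be the set of $d\in[0,\infty)^n$ such that $n^{-1}\sum_{l\in J}d_l\le\ow(|J|/n)$ for every nonempty set $J$ of indices that are consecutive modulo $n$. Define
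$$
Q_n(u)=\max_{d\in\cM_n}\frac1n\sum_{l=1}^n d_l\,u^2(x_l).
$$
Note that $\sqrt{Q_n}$ is a seminorm.

Given $q\in\{\delta,1-\delta\}$, put $q'=1-q$ and split $\{1,\ldots,n\}$ into
$$
A=\{l:\lfloor ql\rfloor>\lfloor q(l-1)\rfloor\}
$$
and its complement $A'$. From the first part we estimate $S_B$ by
$$
z_B=\frac1{qn}\sum_{l\in A}y_l\,D_B(\cdot-x_l).
$$
On the second part we test whether $(u,S)$ is large. For a function $u$ and numbers $t,L>0$, let
\begin{equation}\label{test}
K(u,t,L)=\Chi\Big\{\prod_{l\in A'}\Big(1+X_l+\frac{X_l^2}{3}\Big)\ge\exp\frac{5L}{3}\Big\},
\qquad X_l=\frac{2L\,u(x_l)\,y_l}{t\,q'n}.
\end{equation}

\paragraph{First procedure.}
Take $q=1-\delta$. Put $n_1=1$ and $n_{m+1}=\lfloor(1+\delta)n_m\rfloor+1$. We use the block $B_0=\{0\}$ and the nonempty blocks
$$
B_m=\{j:n_m\le|j|<n_{m+1}\}\cap[\sqrt n\,],\qquad m\ge1 .
$$
For each such block $B$ let $N_B=\max(1,\max B)$ and
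$$
\wh v_B=\frac{|B|}{2q^2n^2}\sum_{l\in A}(y_l-y_{l^+})^2,\qquad
t_B^2=\frac{56\,N_B\,\ow(1/N_B)\ln n}{\delta^2n},
$$
where $l^+$ is the successor of $l$ in $A$ in cyclic order. Put $\wh\lambda_B=(1-\wh v_B/\|z_B\|^2)_+$ and $u_B=z_B/\|z_B\|$, both being zero if $z_B=0$. The estimator is
\begin{equation}\label{est1}
\wh S_*=\sum_B K(u_B,t_B,\ln n)\,\wh\lambda_B\,z_B .
\end{equation}

\paragraph{Second procedure.}
This one is meant for moduli with $b(h)\to\infty$ as $h\to0$. Take $q=\delta$, and for $i\ge1$ put
$$
h_i=n^{-1/(2i+1)},\qquad b_i=b(h_i),\qquad T_i=(n/b_i)^{1/(2i+1)},
$$
$$
R_i=\lceil T_i/\delta\rceil,\quad M_i=\lceil\delta T_i\rceil,\quad
H_i^2=\frac{2}{M_i\,\omega(h_i)},\quad L_i=\ln R_i,\quad t_i^2=\frac{2L_i}{q'^2n}.
$$
For $1\le i\le k_n=\lfloor\ln\ln n\rfloor$ let $\wt B_i=[R_i]\setminus[R_{i+1}]$ and
$$
\cU_i=\{u\in E_{\wt B_i}:\ Q_n(u)\le1,\ \|u\|\le H_i\}.
$$
Let $u_i$ be the maximizer of $(u,z_{\wt B_i})$ on $\cU_i$ with the least norm, and let $K_i=K(u_i,t_i,L_i)$. The estimator is
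\begin{equation}\label{est2}
\wt S_*=z_{[R_{k_n+1}]}+\sum_{i=1}^{k_n}K_i\,z_{\wt B_i}.
\end{equation}

\begin{remark}
In \eqref{est1} the squares $\ve_l^2$ cancel in the difference $\|z_B\|^2-\wh v_B$. This is why fourth moments are not needed. The tests remove high-frequency blocks that have been inflated by a local burst of noise.
\end{remark}

\section{Conditions}\label{sec:Co}

For an integer $k\ge1$ and $r>0$, let $W_r^k$ be the class of periodic functions $S$ such that $S^{(k-1)}$ is absolutely continuous and $\sum_{j=0}^k\|S^{(j)}\|^2\le r$. We always write
$$
\theta=\frac{2k}{2k+1}.
$$

For a modulus $\omega$ and $\varsigma>0$, let $\cP_n(\omega,\varsigma)$ be the family of laws $p$ of vectors $(\ve_1,\ldots,\ve_n)$ with independent centered components whose variances satisfy
\begin{equation}\label{class}
\frac1n\sum_{l=1}^n\sigma_l^2\le\varsigma,\qquad
\frac1n\sum_{l\in J}\sigma_l^2\le\omega(|J|/n)
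\end{equation}
for all nonempty sets $J$ of indices consecutive modulo $n$. We abbreviate $\cP_n(\omega)=\cP_n(\omega,\omega(1))$. If $\omega\equiv\varsigma$, the second restriction in \eqref{class} follows from the first. Let $b^*=\limsup_{h\to0}b(h)$. We use two alternative conditions.

\begin{itemize}
\item[$\D_1)$] $b^*=0$.
\item[$\D_2)$] $b(h)\to\infty$ and $\omega(h\ln(1/h))/\omega(h)\to1$ as $h\to0$.
\end{itemize}

Under $\D_1)$ we choose $\delta_n$ so that
\begin{equation}\label{d1}
\delta_n\to0,\qquad \delta_n^{-8}\,b(n^{-a})\to0\quad\mbox{for all }a>0 .
\end{equation}
For large $n$ one may take the larger of $1/\ln n$ and $\sup_{h\le1/\ln n}b(h)^{1/9}$. Under $\D_2)$ we require
\begin{equation}\label{d2}
\delta_n\to0,\qquad \delta_n^{4}\,b(n^{-a})\to\infty\quad\mbox{for all }a>0 ,
\end{equation}
which holds for $\delta_n=(\inf_{h\le1/\ln n}b(h))^{-1/5}$.

\begin{remark}
Bounded variances correspond to $\omega(h)=Ch$. A modulus that behaves near zero like $\ln^{-a}(1/h)$ satisfies $\D_1)$ if $a>1$ and $\D_2)$ if $0\le a<1$. By monotonicity and iteration, $\D_2)$ implies
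\begin{equation}\label{sv}
\omega(h')\sim\omega(h)\quad\mbox{if } h\to0 \mbox{ and } |\ln(h'/h)|=O(\ln\ln(1/h)).
\end{equation}
\end{remark}

\section{Main results}\label{sec:Ma}

The robust risk of an estimator $\wh S$ on $W_r^k$ is
$$
\cT_n(\wh S;k,r,\cP)=\sup_{S\in W_r^k}\ \sup_{p\in\cP}\ \E_{S,p}\|\wh S-S\|^2 .
$$
The noise law is chosen after $S$, so any dependence of the variances on $S$ is covered. The Pinsker constant is\footnote{The exponents $-(2k+1)$ in the formula printed in GP should be read as $1/(2k+1)$.}
$$
\gamma_k(r,\varsigma)=\big((2k+1)r\big)^{1-\theta}\Big(\frac{k\,\varsigma}{\pi(k+1)}\Big)^{\theta}.
$$
For i.i.d.\ Gaussian errors of variance $\varsigma$, every sequence of estimators has maximal risk on $W_r^k$ at least $(1+o(1))\gamma_k(r,\varsigma)n^{-\theta}$ (Nussbaum, 1985; GP, Theorem~4.3). This law belongs to $\cP_n(\omega,\varsigma)$ if $\varsigma\le\omega(1)$. We therefore call a sequence $(\wh S_n)$ \emph{efficient for $\omega$} if
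\begin{equation}\label{eff}
\limsup_{n\to\infty}n^{\theta}\,\cT_n(\wh S_n;k,r,\cP_n(\omega,\varsigma))\le\gamma_k(r,\varsigma)
\quad\mbox{for all }k,r,\varsigma .
\end{equation}
We call it \emph{rate adaptive for $\omega$} if all these upper limits are finite.

We begin with an oracle inequality for \eqref{est1}. Put $v_B=|B|\varsigma/(q^2n)$ and $s_B=\sqrt{N_B/n}$.

\begin{theorem}\label{Th1}
Let $\omega'$ be a modulus with $\omega'\le\omega$ near zero. There are $C$ and $n_0$, depending only on $\omega,\omega',r,\varsigma$, such that for $n\ge n_0$, $S\in W_r^1$ and $p\in\cP_n(\omega',\varsigma)$,
\begin{align}\label{oracle}
\E_{S,p}\|\wh S_*-S\|^2\le{}&\sum_B\min_{0\le\lambda\le1}\big((1-\lambda)^2\|S_B\|^2+\lambda^2v_B\big)\\
&+C\sum_B\min(\|S_B\|,t_B)\,(t_B+s_B)+\frac{C\ln^2n}{n}.\nonumber
\end{align}
\end{theorem}

The next theorem describes all moduli for which adaptation is free.

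\begin{theorem}\label{Th2}
Let $\omega$ be any modulus.

{\rm(i)} An efficient sequence for $\omega$ exists if and only if $b^*=0$. In that case $\wh S_*$, with $\delta_n$ as in \eqref{d1}, is efficient for every modulus $\omega'$ with $\omega'\le\omega$ near zero.

{\rm(ii)} A rate adaptive sequence for $\omega$ exists if and only if $b^*<\infty$. In that case $\wh S_*$ with $\delta=1/2$ is rate adaptive.
\end{theorem}

In the setting of GP this yields one estimator that needs no information on the noise. Let $\|f\|_n^2=n^{-1}\sum_lf^2(x_l)$.

\begin{corollary}\label{Cor}
Construct $\wh S_*$ with $\omega(h)=(2+\ln(1/h))^{-2}$ and $\delta_n=1/\ln\ln n$. Let $\sigma_l=\sigma_l(S)$. Assume that, uniformly on $W_r^k$, the averages $n^{-1}\sum_l\sigma_l^{2\alpha}(S)$ are bounded for some $\alpha>1$, and $n^{-1}\sum_l\sigma_l^2(S)\to\varsigma(S)$ with $\inf_S\varsigma(S)>0$. Then
$$
\limsup_{n\to\infty}n^\theta\sup_{S\in W_r^k}\ \sup_{\xi}\ \frac{\E_S\|\wh S_*-S\|^2}{\gamma_k(r,\varsigma(S))}\le1,
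$$
where $\sup_\xi$ is taken over all independent centered $\xi_l$ with variance one. The same holds with $\|\cdot\|_n$ in place of $\|\cdot\|$.
\end{corollary}

This is the conclusion of Theorem~4.2 of GP, without fourth moments and without bounded variances. Enlarging the noise family only increases the risk. So, under the conditions of Theorem~4.3 of GP, the value $1$ cannot be improved.

We turn to the case where adaptation has a price. Let $\Na_k$ be the least constant in Nash's inequality of order $k$ on the line,
\begin{equation}\label{nash}
\|\phi\|^2\le\Na_k\,\|\phi\|_1^{2\theta}\,\|\phi^{(k)}\|^{2(1-\theta)},\qquad \phi\in C_c^\infty(\mathbb R).
\end{equation}
It is finite, because splitting the Fourier integral at $\Lambda>0$ gives $\|\phi\|^2\le2\Lambda\|\phi\|_1^2+(2\pi\Lambda)^{-2k}\|\phi^{(k)}\|^2$. Put
$$
\psi_n=\Big(\frac{b_k}{n}\Big)^\theta=\Big(\frac{\omega(n^{-1/(2k+1)})\ln n}{(2k+1)\,n}\Big)^{\theta}.
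$$
As competitors we admit all sequences $(\wh S_n)$ such that
\begin{equation}\label{weak}
\sup_{p\in\cP_n(\omega)}\E_{0,p}\|\wh S_n\|^2=O(n^{\kappa-1})\quad\mbox{for every }\kappa>0 .
\end{equation}
Any sequence that attains the rate $n^{-\theta}$ up to logarithmic factors for all $k$ satisfies \eqref{weak}.

\begin{theorem}\label{Th3}
Assume $\D_2)$ and choose $\delta_n$ as in \eqref{d2}. Then, for all $k$ and $r$,
\begin{equation}\label{nashup}
\lim_{n\to\infty}\psi_n^{-1}\,\cT_n(\wt S_*;k,r,\cP_n(\omega))=2^\theta\Na_k\,r^{1-\theta}.
\end{equation}
Every sequence satisfying \eqref{weak} obeys, for all $k$ and $r$,
\begin{equation}\label{nashlo}
\liminf_{n\to\infty}\psi_n^{-1}\,\cT_n(\wh S_n;k,r,\cP_n(\omega))\ge2^\theta\Na_k\,r^{1-\theta}.
\end{equation}
\end{theorem}

\begin{remark}
Take $\omega\equiv\varsigma$, so that only the average variance is bounded. The optimal adaptive risk is then asymptotic to
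$$
\Na_k\,r^{1/(2k+1)}\Big(\frac{2\varsigma\ln n}{(2k+1)\,n}\Big)^{2k/(2k+1)}.
$$
By Carlen, Loss, 1993, $\Na_1^3=27/(16\pi^2)$. For $k=1$ this expression is therefore exactly $\gamma_1(r,\varsigma\ln n)\,n^{-2/3}$. The logarithm is due to adaptation alone: for known $k,r,\varsigma$ the Pinsker bound is attained whatever $\omega$ is (Remark~\ref{Re.lin}).
\end{remark}

Finally, the obstruction already occurs for one fixed scale function, and the dependence of the procedure on $\omega$ cannot be avoided.

\begin{prop}\label{Pr}
{\rm(i)} There is a function $g\ge1$ on $[0,1]$ satisfying
$$
\frac1n\sum_lg^2(x_l)\to\int_0^1g^2<\infty
$$
with the following property. For Gaussian errors with $\sigma_l=g(x_l)$, no sequence of estimators has risk $O(n^{-4/5})$ at $S=0$ and maximal risk $O(n^{-2/3})$ on each $W_r^1$.

{\rm(ii)} No sequence of estimators is efficient simultaneously for all moduli satisfying $\D_1)$.
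\end{prop}

The function in (i) satisfies condition $\mathbf H_1)$ of GP, which is the only hypothesis listed in their Theorem~4.2. Hence the bound on the variances used in their proof cannot simply be dropped.

\section{Upper bounds}\label{sec:Up}

Below $n$ is large, and $C$ denotes constants that depend only on $\omega$, $\omega'$, $k$, $r$, $\varsigma$. All estimates are uniform in $S\in W_r^k$ and $p\in\cP_n(\omega',\varsigma)$. For the second procedure $\omega'=\omega$ and $\varsigma=\omega(1)$. Since $S^2\le\|S\|^2+2\|S\|\|S'\|\le2r$ and $\omega'(h)\le\omega(h)+Ch$, we have
\begin{equation}\label{inM}
(\E y_l^2)_{l\le n}\in\cM_n,\qquad(\sigma_l^2)_{l\le n}\in\cM_n .
\end{equation}
Let $\cF$ be the $\sigma$-field generated by $(y_l)_{l\in A}$, and put
$$
m(u)=\frac1{q'n}\sum_{l\in A'}u(x_l)S(x_l).
$$

\begin{lemma}\label{Le1}
Let $B\subset[N]$ with an integer $1\le N\le\sqrt n$, and let $u\in E_B$. Then
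\begin{equation}\label{sieve}
Q_n(u)\le28\,N\,\ow(1/N)\,\|u\|^2 .
\end{equation}
Moreover, with $\Delta=C/(\delta\sqrt n)$,
\begin{equation}\label{quad}
|m(u)-(u,S)|\le\Delta\|u\|,\quad\|\E z_B-S_B\|\le\Delta,\quad
\E\|z_B-\E z_B\|^2\le\frac{|B|\varsigma}{q^2n}.
\end{equation}
\end{lemma}

\begin{lemma}\label{Le2}
Let $u$ be $\cF$-measurable, with $t^2\ge2LQ_n(u)/(q'^2n)$. Then $K=K(u,t,L)$ satisfies
\begin{align}
\P(K=1\,|\,\cF)&\le\exp\big(-L+2L\,m(u)/t\big),\label{level}\\
\P(K=0\,|\,\cF)&\le\frac{t^2}{L\,(m(u)-t)^2}\quad\mbox{on }\{m(u)>t\}.\label{power}
\end{align}
\end{lemma}

\subsection{Sufficiency in Theorem~\ref{Th2}}

We bound the two sums in \eqref{oracle}. In the first, take $\lambda_{B_0}=1$ and $\lambda_{B_m}=(1-(n_m/W)^k)_+$, where $W>0$. On $B_m$ we have $n_m\le|j|\le(1+\delta)n_m$. Hence the first sum is at most
$$
\frac{r}{(2\pi W)^{2k}}+\frac{\varsigma}{q^2n}\Big(1+2(1+\delta)W\int_0^1(1-x^k)^2dx\Big).
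$$
The integral equals $2k^2/((k+1)(2k+1))$. Minimizing in $W$ gives
\begin{equation}\label{lin}
\gamma_k\Big(r,\frac{(1+\delta)\varsigma}{(1-\delta)^2}\Big)n^{-\theta}+\frac Cn .
\end{equation}

For the second sum put $N_*=n^{1/(2k+1)}$. Since $n_{m+1}>(1+\delta)n_m$, for $X\ge1$ we have
$$
\sum_{N_B\le X}N_B\le\frac{CX}\delta,\qquad\sum_{N_B>X}N_B^{1/2-k}\le\frac{CX^{1/2-k}}\delta .
$$
Every block has $t_B^2\le Cs_B^2\ln^4n$. So the blocks with $N_B\le\sqrt{N_*}$ contribute at most $C\sqrt{N_*}\,n^{-1}\ln^5n=o(n^{-\theta})$. The other blocks satisfy $\|S_B\|\le CN_B^{-k}$ and $t_B^2\le\tau s_B^2$, where
$$
\tau=56\,\delta^{-2}\,\ow(N_*^{-1/2})\ln n .
$$
Splitting them at $X=N_*\tau^{-1/(2k+1)}$, we bound their contribution by
\begin{equation}\label{rem}
\frac{C(1+\sqrt\tau)}\delta\Big(\frac{\sqrt\tau X}n+\frac{X^{1/2-k}}{\sqrt n}\Big)
=\frac{2C(1+\sqrt\tau)}\delta\,\tau^{\frac12-\frac1{2k+1}}\,n^{-\theta}.
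\end{equation}
If $b^*<\infty$ and $\delta=1/2$, then $\tau=O(1)$ and \eqref{rem} is $O(n^{-\theta})$. If $b^*=0$ and \eqref{d1} holds, then $\tau=o(\delta^6)$. The exponent of $\tau$ in \eqref{rem} is at least $1/6$, so \eqref{rem} is $o(n^{-\theta})$. Together with \eqref{lin}, this proves both sufficiency statements. \qed

\begin{remark}\label{Re.lin}
Let $\delta_n\to0$. By \eqref{quad} and \eqref{lin}, the linear estimator $\sum_B\lambda_Bz_B$ with the above weights has risk at most $(\gamma_k(r,\varsigma)+o(1))n^{-\theta}$. This uses only the first inequality in \eqref{class}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The chosen $\omega$ and $\delta_n$ satisfy $\D_1)$ and \eqref{d1}. By H\"older's inequality the variances obey the modulus $\omega'(h)=Ch^{1-1/\alpha}$, which lies below $\omega$ near zero. The values $\varsigma(S)$ lie in a compact subset of $(0,\infty)$. Apply \eqref{eff} for $\omega'$ to a finite grid of values of $\varsigma$, and let the mesh tend to zero. This proves the first claim.

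For the second, let $\overline S=S_{[\sqrt n]}$. The two norms coincide on $E_{[\sqrt n]}$, and $\|f\|_n\le\|f\|+\|f'\|/n$. Therefore
$$
\|\wh S_*-S\|_n\le\|\wh S_*-\overline S\|+\|S-\overline S\|_n\le\|\wh S_*-S\|+C/\sqrt n .\qedhere
$$
\end{proof}

\subsection{The upper bound in Theorem~\ref{Th3}}

The following facts hold uniformly in $i\le k_n+1$. Both $1/h_i$ and $h_{i+1}/h_i$ exceed any fixed power of $\ln n$. Also $1\le b_i\le C\ln n$, so $\omega(h_i)\ge1/\ln n$, and $h_iR_i$ and $h_iM_i$ lie between $\ln^{-2}n$ and $\ln^2n$. Consequently the $R_i$ decrease, $R_1\le\sqrt n$ and $L_i\sim\ln(1/h_i)$. We shall also use
$$
\psi_n=T_k^{-2k}=b_kT_k/n\ge1/(nh_k).
$$

Put $e_i=z_{\wt B_i}-S_{\wt B_i}$ and $[S]_i=\max_{u\in\cU_i}(u,S)$. By \eqref{quad}, $\E\|e_i\|^2\le CR_i/(\delta^2n)$. Nash's inequality enters through the next lemma.

\begin{lemma}\label{Le3}
Fix $\epsilon>0$. For large $n$, all $S\in W_r^k$ and all $x\ge1$,
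$$
[S]_k\le x\,t_k\quad\mbox{implies}\quad\|S_{\wt B_k}\|^2\le(2^\theta\Na_kr^{1-\theta}+\epsilon)\,x^2\psi_n .
$$
\end{lemma}

By orthogonality,
\begin{align}\label{dec}
\E\|\wt S_*-S\|^2\le{}&\|S-S_{[R_k]}\|^2+\E\|z_{[R_k]}-S_{[R_k]}\|^2\\
&+\sum_{i<k}\E K_i\|e_i\|^2+\sum_{i=k}^{k_n}\|S_{\wt B_i}\|^2\,\P(K_i=0).\nonumber
\end{align}
The first term is at most $rR_k^{-2k}\le r\delta^2\psi_n$. The second is at most $CR_k/(\delta^2n)\le C\psi_n/(\delta^3b_k)$. Both are $o(\psi_n)$.

Let $i<k$. Then $\|S_{\wt B_i}\|^2\le r\psi_n$ and $|m(u_i)|\le H_i(\|S_{\wt B_i}\|+\Delta)$. Hence
$$
\big(L_im(u_i)/t_i\big)^2\le(h_i/h_k)\ln^Cn\to0 .
$$
By \eqref{level}, $\P(K_i=1|\cF)\le2/R_i$. Since $e_i$ is $\cF$-measurable, it follows that $\E K_i\|e_i\|^2\le C/(\delta^2n)=o(\psi_n)$.

Let $i\ge k$. The definition of $u_i$ and \eqref{quad} give
$$
m(u_i)\ge[S]_i-H_i(2\|e_i\|+\Delta).
$$
Suppose that $[S]_i>t_i$. We apply Chebyshev's inequality to the event where $H_i(2\|e_i\|+\Delta)>([S]_i-t_i)/2$, and \eqref{power} on its complement. Since $H_i^2R_i\le C/(\delta^2\omega(h_i))$, we obtain
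\begin{equation}\label{miss}
\P(K_i=0)\le\frac{C}{([S]_i-t_i)^2}\Big(\frac{H_i^2R_i}{\delta^2n}+\frac{t_i^2}{L_i}\Big)
\le\frac{C\,t_i^2}{\delta^4b_i\,([S]_i-t_i)^2}.
\end{equation}
In particular, $[S]_i^2\,\P(K_i=0)\le Ct_i^2/\delta^4$ whatever the value of $[S]_i$. By \eqref{sieve}, $\cU_i$ contains the centered ball of $E_{\wt B_i}$ of radius $(CR_i\ln n)^{-1/2}$. Thus $\|S_{\wt B_i}\|^2\le CR_i[S]_i^2\ln n$. The terms with $i>k$ in \eqref{dec} therefore add up to at most $(nh_{k+1})^{-1}\ln^Cn=o(\psi_n)$.

It remains to treat $i=k$. If $[S]_k\le(1+\epsilon)t_k$, Lemma~\ref{Le3} bounds this term by
$$
(1+\epsilon)^2(2^\theta\Na_kr^{1-\theta}+\epsilon)\,\psi_n .
$$
Otherwise, Lemma~\ref{Le3} with $x=[S]_k/t_k$ and \eqref{miss} bound it by $C\epsilon^{-2}\psi_n/(\delta^4b_k)$, which is $o(\psi_n)$. Letting $\epsilon\to0$ gives the upper bound in \eqref{nashup}. This bound holds for all $k$, so $\wt S_*$ satisfies \eqref{weak}. The equality in \eqref{nashup} will then follow from \eqref{nashlo}. \qed

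\section{Lower bounds}\label{sec:Lo}

Consider independent centered Gaussian errors and a function $f$ such that $\sigma_l>0$ whenever $f(x_l)\ne0$. Put
$$
D=\sum_{l:\,f(x_l)\ne0}f^2(x_l)/\sigma_l^2 .
$$
All these objects may depend on $n$, and limits may be taken along a subsequence.

\begin{lemma}\label{Le4}
Suppose that $\E_0\|\wh S_n\|^2\le\rho$, that $\Lambda=\ln(\|f\|^2/\rho)\to\infty$, and that $\limsup D/(2\Lambda)<1$. Then
$$
\E_f\|\wh S_n-f\|^2\ge(1+o(1))\|f\|^2 .
$$
\end{lemma}

\begin{proof}
Choose $c$ with $\limsup D/(2\Lambda)<c<1$. Under $\P_f$ the logarithm of $d\P_f/d\P_0$ has mean $D/2$ and variance $D$. We split according to whether it exceeds $c\Lambda$. For any $\epsilon>0$ this gives
$$
\P_f(\|\wh S_n\|>\epsilon\|f\|)\le\exp(c\Lambda)\frac{\rho}{\epsilon^2\|f\|^2}+\frac{D}{(c\Lambda-D/2)^2}\to0 .
$$
Outside this event the loss is at least $(1-\epsilon)^2\|f\|^2$.
\end{proof}

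\subsection{Proof of \eqref{nashlo}}

Fix $0<\epsilon<1$. Inequality \eqref{nash} is invariant under translations and dilations. So there is a nonzero $\phi\in C_c^\infty(0,1)$ for which its left side is at least $1-\epsilon$ times its right side. Normalize $\|\phi^{(k)}\|^2=(1-\epsilon)r$, and put $f(x)=h^{k-1/2}\phi(x/h)$ on $[0,1]$. We choose $h$ so that
$$
\|f\|_1^2=h^{2k+1}\|\phi\|_1^2=2(1-\epsilon)\,b_k/n .
$$
Then $|\ln(h/h_k)|=O(\ln\ln n)$. For large $n$ we have $f\in W_r^k$ and
\begin{equation}\label{size}
\|f\|^2\ge(1-\epsilon)^2\,2^\theta\Na_k\,r^{1-\theta}\psi_n .
\end{equation}

Since $nh\to\infty$, the average $F_n=n^{-1}\sum_l|f(x_l)|$ is equivalent to $\|f\|_1$. Put $h'=h\|\phi\|_1/(2\|\phi\|_\infty)$ and take Gaussian errors with
$$
\sigma_l^2=\omega(h')\,|f(x_l)|/F_n .
$$
Their average variance is $\omega(h')$, and $\max_l\sigma_l^2\le\omega(h')/h'$ for large $n$. By \eqref{mod} this law belongs to $\cP_n(\omega)$. By \eqref{sv},
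$$
\frac D2=\frac{nF_n^2}{2\,\omega(h')}\sim\frac{(1-\epsilon)\ln n}{2k+1}.
$$
In view of \eqref{weak}, we may take $\rho=Cn^{\kappa-1}$ with $\kappa<\epsilon/(2k+1)$. Then $\Lambda\sim(1/(2k+1)-\kappa)\ln n$, so Lemma~\ref{Le4} applies. Now use \eqref{size} and let $\epsilon\to0$. \qed

\subsection{Necessity in Theorem~\ref{Th2}}

\begin{lemma}\label{Le5}
There is an absolute constant $r_0$ with the following property. Let $h\to0$ along a sequence, let $w=w(h)$ be bounded, and suppose that $\beta=w\ln(1/h)$ is bounded away from zero. Let $n\sim\beta h^{-3}$, and let the errors be Gaussian with $\sigma_l^2\ge w/h$ for $x_l\le h$. If $\E_0\|\wh S_n\|^2=O(n^{-4/5})$, then
$$
\sup_{S\in W^1_{r_0}}\E_S\|\wh S_n-S\|^2\ge(1/2+o(1))\,\beta^{2/3}n^{-2/3}.
$$
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(0,1)$ with $\|\phi\|^2=1/2$. Put $r_0=1+\|\phi'\|^2$ and $f(x)=h^{1/2}\phi(x/h)$. Then $f\in W^1_{r_0}$ and $\|f\|^2=h^2/2$. Moreover,
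$$
D\le(1+o(1))\frac{nh^3}{2w}\sim\frac12\ln\frac1h,\qquad\Lambda\sim\frac25\ln\frac1h
$$
for $\rho=Cn^{-4/5}$. The claim follows from Lemma~\ref{Le4}.
\end{proof}

An efficient or rate adaptive sequence has risk $O(n^{-4/5})$ at $S=0$, as one sees by taking $k=2$. Let $w\le\omega(h)$, and take $\sigma_l^2=(w/h)\Chi_{\{x_l\le h\}}$. By \eqref{mod} this Gaussian law lies in $\cP_n(\omega,w)$.

Suppose that $b^*>c>0$. Take $w=c/\ln(1/h)$ along a sequence on which $b(h)>c$. Then $w\to0$, and Lemma~\ref{Le5} shows that an efficient sequence would satisfy $\gamma_1(r_0,\varsigma)\ge c^{2/3}/2$ for every $\varsigma>0$. This is false for small $\varsigma$.

Suppose that $b^*=\infty$. Take $w=\omega(h)$ along a sequence on which $b(h)\to\infty$. Then $\beta\to\infty$, and Lemma~\ref{Le5} excludes rate adaptivity. \qed

\subsection{Proof of Proposition~\ref{Pr}}

(i) Let $a_m=\exp(-4^m)$ and
$$
g^2=1+\sum_{m\ge1}2^{-m}a_m^{-1}\Chi_{(0,a_m]} .
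$$
By dominated convergence, the Riemann sums $1+\sum_m2^{-m}\lfloor na_m\rfloor/(na_m)$ tend to $\int g^2=2$. Apply Lemma~\ref{Le5} with $h=a_m$ and $w=2^{-m}$, for which $\beta=2^m\to\infty$.

(ii) Suppose that $(\wh S_n)$ is such a sequence. It is efficient for $\omega(h)=\varsigma h$, for each $\varsigma>0$, and $\gamma_1(1,1)<1$. A diagonal argument then gives $\varsigma_n\to0$, with $\varsigma_n\ge1/\ln n$, such that the following holds for large $n$. Under i.i.d.\ Gaussian errors $\zeta_l$ of variance $\varsigma_n$, the risk of $\wh S_n$ on $W_1^1$ is at most $(\varsigma_n/n)^{2/3}$.

Fix $\phi\in C_c^\infty(0,1)$ with $\|\phi'\|^2=1/2$. Put $f(x)=a_n^{1/2}\phi(x/a_n)$, where $a_n$ is now chosen so that $\|f\|^2=8(\varsigma_n/n)^{2/3}$. Then $f\in W_1^1$. By Markov's inequality, the data $f(x_l)+\zeta_l$ yield $\|\wh S_n\|\ge\|f\|/2$ with probability at least $1/2$.

Now let $S=0$ and
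$$
\ve_l=\zeta_l+f(x_l)(1-\eta_l/\varrho),\qquad\varrho=\frac{\ln n}{10\,na_n},
$$
where the $\eta_l$ are Bernoulli variables with mean $\varrho$, independent of each other and of $(\zeta_l)$. These errors are independent and centered. With probability $n^{-1/10+o(1)}$, all $\eta_l$ with $x_l\le a_n$ vanish, and the data are then $f(x_l)+\zeta_l$. Hence
\begin{equation}\label{bad}
\E_0\|\wh S_n\|^2\ge n^{-2/3-1/10+o(1)} .
\end{equation}

The variances satisfy $\sigma_l^2\le1+(w_n/a_n)\Chi_{\{x_l\le a_n\}}$ with $w_n=C\varsigma_n/\ln n$. So for $n\ge n_0$ this law lies in $\cP_n(\omega)$, where
$$
\omega(x)=x+\sup_{n\ge n_0}w_n\min(1,x/a_n).
$$
Take $n_0$ so large that $a_n\le1/3$. For $x\le1/3$, the quantity $w_n\min(1,x/a_n)\ln(1/x)$ is at most $w_n\ln(1/a_n)$, which tends to zero as $n\to\infty$. For fixed $n$ it tends to zero with $x$. Thus $\omega$ satisfies $\D_1)$. Since $2/3+1/10<4/5$, the bound \eqref{bad} contradicts \eqref{eff} with $k=2$. \qed

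\section{Conclusion}\label{sec:Cn}

For independent errors, adaptive efficiency needs only two moments, and the behaviour of $\omega(h)\ln(1/h)$ decides whether it is possible. The exact adaptive constant is Pinsker's under $\D_1)$ and comes from Nash's inequality under $\D_2)$.

Some cases are not settled here. For $0<b^*<\infty$ we obtain the optimal rate but not the exact constant. In this range Theorem~\ref{Th2} rules out efficiency for all $\varsigma$ at once, but it does not rule out the Pinsker bound for a $\varsigma$ that is large compared with $b^*$. For irregular moduli with $b^*=\infty$ we show only that the minimax rate is lost. Like the main theorems of GP, our results concern periodic functions of integer smoothness on an equidistant design.

\section{Proofs}\label{sec:Pr}

\subsection{Proof of Lemma~\ref{Le1}}

A closed arc $I$ of length $h\in[1/n,1/2]$ contains at most $2nh$ design points. Hence, for $d\in\cM_n$,
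\begin{equation}\label{arc}
\frac1n\sum_{x_l\in I}d_l\le\ow(2h)\le2\,\ow(h).
\end{equation}
The last bound is also true for $h=1$. Divide the circle into $N$ arcs $I$ of length $1/N$. On each of them, $\max_Iu^2\le N\int_Iu^2+2\int_I|uu'|$. Since $\|u'\|\le2\pi N\|u\|$, these maxima add up to at most $(1+4\pi)N\|u\|^2$. This gives \eqref{sieve}.

Next, $A$ has exactly $\lfloor ql\rfloor$ elements in $\{1,\ldots,l\}$. So the function
$$
G(x)=(qn)^{-1}\#\{l\in A:x_l\le x\}-x
$$
satisfies $|G|\le2/(\delta n)$ on $[0,1]$. Put $F=uS$. Integration by parts gives
$$
\Big|\frac1{qn}\sum_{l\in A}F(x_l)-\int_0^1F\Big|\le\frac2{\delta n}\big(|F(1)|+\|F'\|_1\big)\le\frac{CN\|u\|}{\delta n}.
$$
The same holds with $A'$ and $q'$ in place of $A$ and $q$. This proves the first two bounds in \eqref{quad}. The third follows from independence and $\|D_B\|^2=|B|$. \qed

\subsection{Proof of Lemma~\ref{Le2}}

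We work conditionally on $\cF$. The $X_l$ are independent, and by \eqref{inM}
$$
\sum_l\E X_l=2Lm(u)/t,\qquad\sum_l\E X_l^2\le2L .
$$
The product in \eqref{test} is positive, with expectation at most $\exp(2Lm(u)/t+2L/3)$. Markov's inequality gives \eqref{level}.

Let $\ell(x)=\ln(1+x+x^2/3)$. The derivative of $\ell(x)-x+x^2/6$ equals $x^3/(9+9x+3x^2)$. Hence $\ell(x)\ge x-x^2/6$, which is Delyon's inequality. Also $|\ell'|\le2/\sqrt3$. Therefore $\sum_l\ell(X_l)$ has mean at least $2Lm(u)/t-L/3$ and variance at most $8L/3$. If $K=0$, this sum falls below its mean by at least $2L(m(u)-t)/t$. Chebyshev's inequality gives \eqref{power}. \qed

\subsection{Proof of Theorem~\ref{Th1}}

Fix a block $B$ and omit it from the notation $z,u,t,s,v,\wh v,\wh\lambda,N$. Put
$$
a=\|S_B\|,\qquad e=z-S_B,\qquad K=K(u,t,\ln n).
$$
By \eqref{sieve}, Lemma~\ref{Le2} applies to this test. Since $N\ow(1/N)\ge\ln n$, we have $\Delta\le t/8$ for large $n$. The risk on the block is
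$$
\rho_B=\E K\|\wh\lambda z-S_B\|^2+a^2\,\P(K=0).
$$

\emph{Small blocks.} Let $a\le t/8$. Then $m(u)\le t/4$, so $\P(K=1|\cF)\le n^{-1/2}$ by \eqref{level}. Moreover, $\|\wh\lambda z-S_B\|\le a+\|e\|$ and $\E\|e\|^2\le v+\Delta^2\le Cn^{-1/2}$. Hence
\begin{equation}\label{small}
\rho_B\le3a^2+C/n\le at+C/n .
\end{equation}

From now on let $a>t/8$, and put $e_0=(e,S_B)/a$. We proceed in three steps.

\emph{Step 1: moments.} We claim that
\begin{equation}\label{mom}
\E e_0^2\le2t^2,\qquad\E\|e\|^2\le v+t^2,\qquad\E\big|\|e\|^2-\wh v\big|\le Ct(s+t).
\end{equation}
Write $e=e'+\E e$, where $\|\E e\|\le t$. For nonrandom $f\in E_B$, \eqref{inM} and \eqref{sieve} give
$$
\E(f,e')^2\le Q_n(f)/(q^2n)\le t^2\|f\|^2 .
$$
Together with \eqref{quad}, this yields the first two claims. It also gives $\E\big|\|e\|^2-\|e'\|^2\big|\le3t^2$. Next, $\|e'\|^2=V+U$, where
$$
V=\frac{|B|}{q^2n^2}\sum_{l\in A}\ve_l^2,\qquad
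U=\frac1{q^2n^2}\sum_{l\ne l'\in A}\ve_l\ve_{l'}D_B(x_l-x_{l'}).
$$
By independence, \eqref{sieve} and $q\ge1/2$,
$$
\E U^2\le\frac{2\varsigma}{q^4n^2}\max_xQ_n\big(D_B(x-\cdot)\big)\le\frac{CN\ow(1/N)|B|}{n^2}\le Cs^2t^2 .
$$
Let $\partial_l=S(x_l)-S(x_{l^+})$ for $l\in A$. Then $\sum_l\partial_l^2\le\|S'\|_1^2\le r$, and
$$
\wh v-V=\frac{|B|}{q^2n^2}\sum_{l\in A}\Big(-\ve_l\ve_{l^+}+\partial_l(\ve_l-\ve_{l^+})+\frac{\partial_l^2}2\Big).
$$
The products $\ve_l\ve_{l^+}$ are orthogonal, and $\sigma_l^2\le n\ow(1/n)$. So their sum has second moment at most $n^2\varsigma\,\ow(1/n)$. By the Cauchy--Schwarz inequality, the sum of the middle terms has absolute moment at most $2\sqrt{rn\varsigma}$. Therefore
$$
\E|\wh v-V|\le Cs^2\Big(\sqrt{\ow(1/n)}+n^{-1/2}\Big)\le Cs^2\sqrt{\ow(1/N)}\le Cst .
$$
This proves \eqref{mom}. In particular, $v$, $\E\|e\|^2$ and $\E\wh v$ are at most $C(s+t)^2$.

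\emph{Step 2: shrinkage.} Put $\mu=v/(a^2+v)$ and $\wh\mu=1-\wh\lambda$. The number $\wh\mu$ minimizes $x^2\|z\|^2-2x\wh v$ over $x\in[0,1]$, while
$$
\|(1-x)z-S_B\|^2=\|e\|^2-2x(z,e)+x^2\|z\|^2 .
$$
Using $(z,e)=ae_0+\|e\|^2$, we obtain
\begin{align*}
\|\wh\lambda z-S_B\|^2&\le\|(1-\mu)z-S_B\|^2+2(\mu-\wh\mu)\big((z,e)-\wh v\big)\\
&\le\mu^2a^2+(1-\mu)^2\|e\|^2+2\big|\|e\|^2-\wh v\big|+2(\mu^2+\wh\mu)\,a|e_0| .
\end{align*}
Here $\mu^2a\le\sqrt v$ and $\wh\mu a\le\wh\mu\|z\|+\|e\|\le\sqrt{\wh v}+\|e\|$. By \eqref{mom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{shr}
\E\|\wh\lambda z-S_B\|^2\le\frac{a^2v}{a^2+v}+Ct(s+t).
\end{equation}

\emph{Step 3: loss of a discarded block.} Let $m_0=(u,S_B)_+$. If $m_0\ge3t$, then $m(u)-t\ge5m_0/8$. So \eqref{power} shows that in all cases
$$
m_0^2\,\P(K=0|\cF)\le9t^2,\qquad m_0\,\P(K=0|\cF)\le3t .
$$
On the other hand,
$$
a^2=(z,S_B)-ae_0\le(a+\|e\|)m_0+a|e_0| .
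$$
Since $am_0\le a^2/4+m_0^2$ and $a|e_0|\le a^2/4+e_0^2$, it follows that $a^2\le2m_0^2+2e_0^2+2\|e\|m_0$. Multiply by $\P(K=0|\cF)$ and take expectations:
\begin{equation}\label{kill}
a^2\,\P(K=0)\le22t^2+6t\,\E\|e\|\le Ct(s+t).
\end{equation}

The first term on the right of \eqref{shr} is the minimum in \eqref{oracle}. In \eqref{shr} and \eqref{kill} we have $t\le8\min(a,t)$. There are at most $C\ln^2n$ blocks, and $\|S-S_{[\sqrt n]}\|^2\le r/n$. Summing \eqref{small}, \eqref{shr} and \eqref{kill} over the blocks gives \eqref{oracle}. \qed

\subsection{Proof of Lemma~\ref{Le3}}

Write $R=R_k$, $M=M_k$ and $f=S_{\wt B_k}$. Let $F$ be the Fej\'er kernel, which is the probability density with Fourier coefficients $(1-|j|/R)_+$. Put $G=F*f$, so that $\|G^{(k)}\|^2\le r$. Separating the frequencies at $\sqrt\delta R\ge T_k/\sqrt\delta$, we find
$$
\|f-G\|^2\le\delta\|f\|^2+r\delta\psi_n .
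$$
Since $\delta\to0$, it is enough to prove the asserted bound for $\|G\|^2$. We may assume $G\ne0$.

Fix a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_{\nu\in\mathbb Z}\chi^2(\cdot-\nu)=1$. For $1\le\nu\le M$ let $\chi_\nu$ be the periodization of $x\mapsto\chi(Mx-\nu)$. It is supported in an arc $I_\nu$ of length $2/M$, and $\sum_\nu\chi_\nu^2=1$. Put
$$
Z^2=\sum_\nu\|\chi_\nu G\|_1^2,\qquad Y^2=\sum_\nu\|(\chi_\nu G)^{(k)}\|^2 .
$$

\emph{Step 1: a bound for $Z$.} Let $c_\nu=\|\chi_\nu G\|_1/Z$ and
$$
\varphi=\mathrm{sign}(G)\sum_\nu c_\nu\chi_\nu .
$$
Then $\sum_\nu c_\nu^2=1$ and $(\varphi,G)=Z$. The Cauchy--Schwarz inequality gives $\varphi^2\le\sum_\nu c_\nu^2\Chi_{I_\nu}$, so $\|\varphi\|^2\le2/M$. By Jensen's inequality, and by \eqref{arc} applied to the translates of the arcs $I_\nu$,
$$
Q_n(F*\varphi)\le\ow(4/M)=(1+o(1))\,\omega(h_k).
$$
The equality uses \eqref{sv} and $\omega(h_k)\ge1/\ln n$. By \eqref{sieve},
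$$
Q_n\big((F*\varphi)_{[R_{k+1}]}\big)\le\frac{CR_{k+1}\ln n}{M}=o(\omega(h_k)).
$$
Consequently the function $u=(F*\varphi)_{\wt B_k}$ satisfies
$$
Q_n(u)\le(1+o(1))\,\omega(h_k),\qquad\|u\|^2\le2/M,\qquad(u,S)=(\varphi,G)=Z .
$$
After division by the square root of $\max(Q_n(u),\omega(h_k))$, it belongs to $\cU_k$. Hence
\begin{equation}\label{Z}
Z^2\le(1+o(1))\,\omega(h_k)\,x^2t_k^2=(2+o(1))\,x^2b_k/n .
\end{equation}

\emph{Step 2: localization.} We use the standard way of transferring a sharp inequality from the line to a compact manifold. Regard each $\chi_\nu G$ as a compactly supported function on the line. By \eqref{nash} and H\"older's inequality,
\begin{equation}\label{loc}
\|G\|^2=\sum_\nu\|\chi_\nu G\|^2\le\Na_k\,Z^{2\theta}\,Y^{2(1-\theta)} .
\end{equation}
Fix $\eta>0$. We apply Leibniz's rule, the inequality $\|G^{(j)}\|\le\|G\|^{1-j/k}\|G^{(k)}\|^{j/k}$ and Young's inequality to get
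$$
Y\le\|G^{(k)}\|+C\sum_{j<k}M^{k-j}\|G^{(j)}\|\le(1+\eta)\sqrt r+C_\eta M^k\|G\| .
$$
If $C_\eta M^k\|G\|\le\eta\sqrt r$, then \eqref{Z} and \eqref{loc} give
$$
\|G\|^2\le(1+o(1))(1+2\eta)^2\,2^\theta\Na_k\,r^{1-\theta}x^2\psi_n .
$$
Otherwise $Y\le C'_\eta M^k\|G\|$. Since $2k(1-\theta)=\theta$, inequality \eqref{loc} then yields $\|G\|^2\le C''_\eta MZ^2$. By \eqref{Z}, $MZ^2\le C\delta x^2\psi_n$, which is $o(1)\,x^2\psi_n$. Choosing $\eta$ small completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{APS} Antoniadis, A., Pensky, M., Sapatinas, T. (2014). Nonparametric regression estimation based on spatially inhomogeneous data: minimax global convergence rates and adaptivity. arXiv:1106.4461.

\bibitem{Ba} Baraud, Y. (2026). Isotonic least squares is robust to heteroscedasticity, unimodal least squares is not. arXiv:2611.17082.

\bibitem{BM} Baraud, Y., Maillard, G. (2025). Estimating a regression function under possible heteroscedastic and heavy-tailed errors. Application to shape-restricted regression. arXiv:2506.00852.

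\bibitem{Bi} Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 42}.

\bibitem{BL} Brown, L.D., Low, M.G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. {\it Ann. Statist.} {\bf 24}.

\bibitem{CL} Carlen, E.A., Loss, M. (1993). Sharp constant in Nash's inequality. {\it Internat. Math. Res. Notices}, no.~7.

\bibitem{Ca} Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48}.

\bibitem{De} Delyon, B. (2009). Exponential inequalities for sums of weakly dependent variables. {\it Electron. J. Probab.} {\bf 14}.

\bibitem{DLLO} Devroye, L., Lerasle, M., Lugosi, G., Oliveira, R.I. (2016). Sub-Gaussian mean estimators. {\it Ann. Statist.} {\bf 44}.

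\bibitem{EP1} Efromovich, S., Pinsker, M.S. (1984). A learning algorithm for nonparametric filtering. {\it Automat. Remote Control} {\bf 45}.

\bibitem{EP2} Efromovich, S., Pinsker, M.S. (1996). Sharp-optimal and adaptive estimation for heteroscedastic nonparametric regression. {\it Statist. Sinica} {\bf 6}.

\bibitem{GPa} Galtchouk, L., Pergamenshchikov, S. (2010a). Adaptive asymptotically efficient estimation in heteroscedastic nonparametric regression. arXiv:1002.1537.

\bibitem{GPb} Galtchouk, L., Pergamenshchikov, S. (2010b). Sharp non-asymptotic oracle inequalities for nonparametric heteroscedastic regression models. arXiv:1002.1538.

\bibitem{GN} Golubev, G.K., Nussbaum, M. (1992). Adaptive spline estimates for nonparametric regression models. {\it Theory Probab. Appl.} {\bf 37}.

\bibitem{Le} Lepski, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. {\it Theory Probab. Appl.} {\bf 35}.

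\bibitem{LN} Li, Y., Neykov, M. (2026). Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.

\bibitem{LM} Lugosi, G., Mendelson, S. (2020). Risk minimization by median-of-means tournaments. {\it J. Eur. Math. Soc.} {\bf 22}.

\bibitem{Nu} Nussbaum, M. (1985). Spline smoothing in regression models and asymptotic efficiency in $L_2$. {\it Ann. Statist.} {\bf 13}.

\bibitem{Pi} Pinsker, M.S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. {\it Problems Inform. Transmission} {\bf 16}.

\bibitem{Ri} Rice, J. (1984). Bandwidth choice for nonparametric regression. {\it Ann. Statist.} {\bf 12}.

\bibitem{Ts} Tsybakov, A.B. (1998). Pointwise and sup-norm sharp adaptive estimation of functions on the Sobolev classes. {\it Ann. Statist.} {\bf 26}.

\bibitem{WR} Wang, H., Ramdas, A. (2023). Catoni-style confidence sequences for heavy-tailed mean estimation. arXiv:2202.01250.

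\end{thebibliography}

\end{document}
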